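# Noncommuting quadrilaterals of factors up to index 5¼

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossman and Izumi showed that there are exactly seven irreducible noncommuting quadrilaterals of hyperfinite II₁ factors whose four sides have index at most 4. We raise the bound to 5¼, the present limit of the classification of subfactors, and show that there are exactly 25. We also classify the noncommuting quadrilaterals whose two lower sides have index at most 4, with no bound on the upper sides. These form two infinite series and eight further examples.

## 1. Introduction

A *quadrilateral* is an irreducible finite-index inclusion of factors $N\subset M$ with intermediate subfactors $P\ne Q$ such that $P\vee Q=M$ and $P\cap Q=N$. Its *lower sides* are $N\subset P$ and $N\subset Q$. Its *upper sides* are $P\subset M$ and $Q\subset M$. It is *commuting* if $E_PE_Q=E_QE_P$, and *cocommuting* if the dual quadrilateral is commuting. Interchanging $P$ and $Q$ is called the *flip*. Two quadrilaterals are *equivalent* if they are conjugate up to a flip.

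**Previous results.** Grossman and Jones [GJ] classified the noncommuting quadrilaterals whose four sides are supertransitive. Grossman [G1] classified those whose lower sides have principal graph $A_n$ with $n$ finite. Grossman and Izumi [GI] proved that there are exactly seven with all four indices at most 4. Examples of larger index, and intermediate subfactor lattices for particular fusion categories, appear in [GI, AG, GS, GMPPS]. Subfactors themselves are now classified up to index 5¼ [JMS, IMPPS, AMP]. To my knowledge, the bound for a complete classification of quadrilaterals has remained 4.

We improve the theorem of [GI] in two directions. The first removes the hypothesis on the upper sides.

**Theorem A.** *Up to equivalence, the noncommuting quadrilaterals of hyperfinite II₁ factors with $[P:N],[Q:N]\le4$ are the following. There is exactly one for each listed value of the upper index.*

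| graph of both lower sides | upper index |
|---|---|
| $A_{2n+1}$, $n\ge2$ | $1/\big(2\sin^2\frac{\pi}{2n+2}\big)$ |
| $D_{2n}$, $n\ge3$ | $1/\big(4\sin^2\frac{\pi}{4n-2}\big)$ |
| $D_6^{(1)}$ | 2 |
| $E_6^{(1)}$ | 3 |
| $E_7^{(1)}$ | 3, 4, 6 |
| $E_8^{(1)}$ | 6, 10, 15 |

The second raises the bound. Write $\mathfrak A_n$ and $\mathfrak S_n$ for the alternating and symmetric groups, $\mathfrak D_{2n}$ for the dihedral group of order $2n$, and $\mathfrak F_{20}=\mathbb F_5\rtimes\mathbb F_5^\times$. A subgroup subfactor of index 5 is named after the larger group. Subfactors are named up to duality.

**Theorem B.** *Up to equivalence, there are exactly 25 noncommuting quadrilaterals of hyperfinite II₁ factors whose four sides have index at most 5¼. Nine occur in Theorem A: the seven of [GI], and those with lower graphs $A_9$ and $D_8$. The other sixteen are the following. In each, the two lower indices are equal.*

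| no. | lower sides | index | upper sides | index |
|---|---|---|---|---|
| 1 | Haagerup | $(5+\sqrt{13})/2$ | Haagerup | $(5+\sqrt{13})/2$ |
| 2 | 3311 | $3+\sqrt3$ | $E_6$ | $2+\sqrt3$ |
| 3 | 3311 | $3+\sqrt3$ | 3311 | $3+\sqrt3$ |
| 4 | $\mathfrak D_{10}$ | 5 | $A_3$ | 2 |
| 5 | $\mathfrak F_{20}$ | 5 | $\mathbb Z/4$ | 4 |
| 6 | $\mathfrak A_5$ | 5 | $E_6^{(1)}$ | 4 |
| 7 | $\mathfrak S_5$ | 5 | $E_7^{(1)}$ | 4 |
| 8 | $\mathfrak A_5$ | 5 | $E_8^{(1)}$ | 4 |
| 9 | $\mathfrak A_5$ | 5 | $\mathfrak A_5$ | 5 |
| 10 | $\mathfrak{su}(3)_4$ | $5.0489\ldots$ | $D_8$ | $4\cos^2\frac\pi{14}$ |
| 11 | composite of $A_3$ and $A_4$ | $3+\sqrt5$ | $A_9$ | $(5+\sqrt5)/2$ |
| 12 | 2D2 | $3+\sqrt5$ | $A_4$ | $(3+\sqrt5)/2$ |
| 13 | 2D2 | $3+\sqrt5$ | 2D2 | $3+\sqrt5$ |
| 14 | $3^{\mathbb Z/2\times\mathbb Z/2}$ | $3+\sqrt5$ | $3^{\mathbb Z/2\times\mathbb Z/2}$ | $3+\sqrt5$ |
| 15, 16 | $3^{\mathbb Z/4}$ | $3+\sqrt5$ | $3^{\mathbb Z/4}$ | $3+\sqrt5$ |

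Nos. 1, 2, 4–8 and 11 come from group actions or appear in [GI]. The existence of nos. 14–16 follows by combining [GI, Theorem 5.1] with [I2]. I do not know of earlier descriptions of nos. 3, 9, 10, 12 and 13 as quadrilaterals. The main new content is the completeness of both lists and the exact counts.

We use the classification of subfactors as an input. It lists the possible sides, but does not say which sides fit together or in how many ways. The basic method, comparing the $P$–$P$ bimodules of $N\subset P$ and $P\subset M$, is that of [GI].

## 2. Conventions and quoted results

As in [GI, §2.2], we pass to properly infinite factors and use sectors. In finite depth, existence and uniqueness of hyperfinite quadrilaterals depend only on standard invariants [P].

We write $+$ for direct sum, $\prec$ for containment, $d(\cdot)$ for dimension, and $\langle\cdot,\cdot\rangle$ for the dimension of an intertwiner space. Equalities are equalities of sectors. Frobenius reciprocity and Jones' restriction on index values are used freely. In particular, no sector has dimension in $(1,\sqrt2)$. Put $\varphi=(1+\sqrt5)/2$, so that $3+\sqrt5=2\varphi^2$. The Jones–Wenzl sectors are denoted $f_j$.

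For an irreducible $\lambda:A\to B$, the *$A$-side category* is generated by $\bar\lambda\lambda$ and the *$B$-side category* by $\lambda\bar\lambda$. The sector $\lambda$ is 2-supertransitive if $\bar\lambda\lambda=1+\sigma$ with $\sigma$ irreducible. It then has no proper intermediate subfactor, and it is 3-supertransitive if and only if $\langle\sigma,\sigma^2\rangle\le1$.

Call $\lambda$ *rigid* if every $\lambda':A\to B'$ with $\bar\lambda'\lambda'=\bar\lambda\lambda$ equals $\pi\lambda$ for an isomorphism $\pi:B\to B'$. Equivalently, $\bar\lambda\lambda$ carries a unique Q-system.

For a quadrilateral, let $\iota:N\to P$, $\kappa:P\to M$, $\iota_Q$ and $\kappa_Q$ be the inclusions. Put
$$\mu=\kappa\iota=\kappa_Q\iota_Q,\qquad\theta=\bar\kappa\kappa .$$
Any factorization $\mu=\kappa'\iota'$ of sectors determines an intermediate subfactor. Indeed, since $N'\cap M=\mathbb C$, exactly one representative of $\kappa'$ makes this an equality of maps, and we take its image.

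We quote the following results.

**(F1)** ([ILP]; [GI, Theorem 2.9, Lemma 2.10].) For an irreducible $\mu:N\to M$ we have $M=\bigoplus_\rho N\mathcal H_\rho$, where $\mathcal H_\rho=\operatorname{Hom}(\mu,\mu\rho)$ has dimension $\langle\rho,\bar\mu\mu\rangle\le d(\rho)$. On $\mathcal H_\rho$, the expectation $E_P$ is the orthogonal projection onto $\mathcal H_\rho\cap P$, which has dimension $\langle\rho,\bar\iota\iota\rangle$. Restricting the sum to a set of sectors closed under fusion and conjugation gives an intermediate subfactor.

**(F2)** ([IK]; [GI, Lemma 3.2].) Every 3-supertransitive sector is rigid.

**(F3)** ([GJ]; [GI, Theorem 3.10, Corollary 3.12].) A quadrilateral with 2-supertransitive lower sides is noncommuting if and only if $\bar\iota\iota=\bar\iota_Q\iota_Q$. If it is noncommuting and cocommuting, then $[M:P]\le[P:N]-1$.

Dually, a quadrilateral with 2-supertransitive upper sides is cocommuting if and only if $\bar\kappa\kappa_Q$ is irreducible. In that case $\bar\kappa\kappa_Q\prec\iota\bar\iota_Q$, because $\langle\bar\kappa\kappa_Q,\iota\bar\iota_Q\rangle=\langle\mu,\mu\rangle=1$.

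**(F4)** ([G1]; [GI, Theorem 7.11].) A noncommuting quadrilateral with both lower graphs $A_k$, $k<\infty$, exists if and only if $k\ge5$ is odd. It is then unique.

**(F5)** ([GI, Corollary 4.6, Theorems 5.4 and 5.17].) Consider a noncommuting, cocommuting quadrilateral with 3-supertransitive lower sides of index greater than 4 and 2-supertransitive upper sides of index at most 4. Either it is one of nos. 6–8, each of which exists and is unique, or it has the sides of no. 2 and $\operatorname{Gal}(M/N)$ is trivial. The latter case occurs.

**(F6)** ([P, JMS, IMPPS, AMP].) Up to duality, the standard invariant of an irreducible subfactor with index in $(1,5\frac14]$ belongs to one of the following families.

- (a) Group subfactors, for which $\bar\lambda\lambda$ is a sum of automorphisms.
- (b) $D_n^{(1)}$ with $n\ge5$, and $D_\infty$. Here $\bar\lambda\lambda=1+\tau+\sigma$ with $d(\tau)=1$ and $d(\sigma)=2$.
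- (c) $\mathfrak D_{10}$. Both categories have the fusion rules of $\operatorname{Rep}\mathfrak D_{10}$. Each of $\bar\lambda\lambda$ and $\lambda\bar\lambda$ is the sum of $1$ and the two irreducibles of dimension 2.
- (d) $\mathfrak{su}(2)_5$. Both categories have the irreducibles $1,f_2,f_4$ of $A_6$, with $d(f_4)<2<d(f_2)$. Each of $\bar\lambda\lambda$ and $\lambda\bar\lambda$ is $1+f_2+f_4$.
- (e) Subfactors of index $2\varphi^2$ with a proper intermediate subfactor.
- (f) The subfactors that are 2- but not 3-supertransitive: $E_6$, $E_6^{(1)}$, 2221, $\mathfrak F_{20}$, $\mathfrak{su}(3)_4$ and 2D2. These six types have distinct indices.
- (g) The remaining 3-supertransitive subfactors: $A_n$ ($4\le n\le\infty$), $D_{2n}$ ($n\ge3$), $E_8$, $E_7^{(1)}$, $E_8^{(1)}$, Haagerup, 3311, $\mathfrak A_5$, $\mathfrak S_5$, $3^{\mathbb Z/4}$, $3^{\mathbb Z/2\times\mathbb Z/2}$, extended Haagerup, Asaeda–Haagerup and 4442. The last three are 4-supertransitive.

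The finite depth entries of (f) and (g) are unique up to duality, except that $E_6$, $E_8$ and 2221 come in complex conjugate pairs. The only entry of index $2+\sqrt5$ is $A_\infty$. We recall individual principal graphs where they are needed.

## 3. General lemmas

**Lemma 3.1.** *Consider a noncommuting quadrilateral with lower indices at most 5¼.*

1. *The sectors $\bar\iota\iota$ and $\bar\iota_Q\iota_Q$ have a common irreducible summand $\sigma\ne1$. Every such summand has $d(\sigma)\ge2$.*
2. *The sector $\sigma$ generates the $N$-side category of each lower side. This common category $\mathcal C$ contains $\bar\mu\mu$.*
3. *The sector $\theta$ lies in the $P$-side category $\mathcal D$ of $\iota$. Its only summand in common with $\iota\bar\iota$ is $1$.*

*Proof.* (1) If there were no common summand, (F1) would give $E_PE_Q=E_N$. For a common summand $\sigma\neq 1$, the nonzero spaces $\mathcal H_\sigma\cap P$ and $\mathcal H_\sigma\cap Q$ intersect trivially. Hence $d(\sigma)\ge\dim\mathcal H_\sigma\ge2$.

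(2) Family (a) is excluded by (1). Generation is clear in (f) and (g), and follows from the fusion rules in (c) and (d). In (b) we have $\tau\sigma=\sigma$, so $\tau\prec\sigma^2$.

In (e), $\iota$ is the composite of a sector $\nu$ of index 2 and an $A_4$ sector. By rigidity, the latter can be identified with a self-conjugate endomorphism $a$ satisfying $a^2=1+a$. There are two possible orders.

*Type (e1): $\iota=a\nu$.* Write $\bar\nu\nu=1+\tau$ and $\nu\bar\nu=1+\beta$. Then $\bar\iota\iota=1+\tau+\bar\nu a\nu$. Each irreducible $x\prec\bar\nu a\nu$ satisfies $a\nu\prec\nu x$, so $d(x)\ge\varphi$. Since $d(\bar\nu a\nu)=2\varphi$ and $d(\sigma)\ge2$, we get $\sigma=\bar\nu a\nu$. Hence
$$\sigma^2=1+\tau+\sigma+\bar\nu a\beta a\nu. \tag{1}$$

*Type (e2): $\iota=\nu a$.* Write $\bar\nu\nu=1+\beta$ and $b=\beta a\beta$. Then $\bar\iota\iota=1+a+a\beta a$. Since $d(a\beta a)=\varphi^2<3$, we get $\sigma=a\beta a=ab\beta$. Irreducibility of $\sigma$ gives $a\ne b$, and
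$$\sigma^2=1+a+aba. \tag{2}$$

In both types $\sigma$ generates. By (F1), $\bigoplus_{\rho\in\mathcal C}N\mathcal H_\rho$ is a subfactor containing $P$ and $Q$. It therefore equals $M$.

(3) We have $\theta\prec\iota\bar\iota\theta\iota\bar\iota=\iota\bar\mu\mu\bar\iota\in\mathcal D$, and $\langle\theta,\iota\bar\iota\rangle=\langle\mu,\mu\rangle=1$. ∎

In particular, if one lower side has finite depth, so does the whole quadrilateral.

The next lemma compares two Q-systems on the same object. It is in the spirit of the dimension arguments of Grossman and Snyder; see [G2, §2].

**Lemma 3.2.** *Let $\lambda_i:A\to B_i$, $i=1,2$, be 2-supertransitive of index $I$, with $\bar\lambda_1\lambda_1=\bar\lambda_2\lambda_2$. Write $\lambda_1\bar\lambda_1=1+\xi$. Then $\lambda_1\bar\lambda_2$ has an irreducible summand $X$ with $d(X)\le I/2$, and one of the following holds:*

- *$X$ is an isomorphism and $\lambda_1=X\lambda_2$;*
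- *$1+\xi\prec X\bar X\prec(1+\xi)^2$.*

*Moreover, $d(X)$ lies in the field generated by the dimensions of the summands of $(1+\xi)^2$. If $I<4$, then $\lambda_1$ is rigid.*

*Proof.* Since $\langle\lambda_1\bar\lambda_2,\lambda_1\bar\lambda_2\rangle=2$, there are two irreducible summands. Let $X$ be one of least dimension. Then
$$X\bar X\prec X\lambda_2\bar\lambda_1\prec\lambda_1\bar\lambda_2\lambda_2\bar\lambda_1=(1+\xi)^2.$$
The second sector has dimension $I\,d(X)$, which proves the claim about the field.

We have $\lambda_2\prec\bar X\lambda_1$. If $d(X)>1$, then $\bar X\lambda_1$ is reducible, so $\langle X\bar X,1+\xi\rangle\ge2$ and $\xi\prec X\bar X$. In that case $I\le d(X)^2\le I^2/4$, so $I\ge4$. ∎

### Forks

Let $\iota:N\to P$ be 2-supertransitive. Write
$$\iota\bar\iota=1+\xi,\qquad t=d(\xi)=[P:N]-1,$$
and assume $t>1$. A *fork* is a pair of distinct sectors $\kappa,\kappa':P\to M$ such that $\kappa\iota=\kappa'\iota$ is irreducible. The name follows [G1].

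A fork determines two intermediate subfactors. They are distinct, because no nontrivial automorphism of $P$ fixes $N$ pointwise. Their intersection is therefore $N$. By (F3), they form a noncommuting quadrilateral with the factor they generate.

Conversely, suppose a noncommuting quadrilateral has 2-supertransitive lower sides and $\iota$ is rigid. Then $\iota_Q=\pi\iota$, and the quadrilateral comes from the fork $(\kappa,\kappa_Q\pi)$.

For any fork we have $\kappa'\prec\kappa\iota\bar\iota=\kappa+\kappa\xi$. Hence, as in [GI, §4],
$$\kappa'\prec\kappa\xi,\qquad\xi\prec\bar\kappa\kappa',\qquad\langle\theta,\xi^2\rangle=\langle\kappa\xi,\kappa\xi\rangle\ge2. \tag{3}$$

If $\iota$ is 3-supertransitive, then $\xi\iota=\iota+\iota'$ with $\iota'$ irreducible of dimension $(t-1)d(\iota)$, and $\xi^2=1+\iota'\bar\iota$. So every irreducible $\eta\ne1$ satisfies
$$\langle\eta,\xi^2\rangle=\langle\eta\iota,\iota'\rangle\le d(\eta)/(t-1). \tag{4}$$

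The following is essentially [GI, Theorem 5.1].

**Lemma 3.3.** *Let $\alpha$ be an automorphism of $P$ with $\eta:=\xi\alpha^{-1}\ne\xi$, and suppose $\bar\kappa\kappa=1+\eta$. Then $(\kappa,\kappa\alpha)$ is a fork whose two subfactors generate $M$. Every fork with $\bar\kappa\kappa'=\xi+\alpha$ has this form.*

*If $\iota$ is 3-supertransitive and $t>2$, then $\kappa$ is 3-supertransitive, and the quadrilateral depends only on $\iota$ and $\alpha$. We denote it $\mathfrak Q(\alpha)$. Its flip is $\mathfrak Q(\alpha^{-1})$, and the order of the sector $\alpha$ is an invariant of it.*

*Proof.* We have $\langle\kappa\iota,\kappa\iota\rangle=1$ and $\langle\kappa\alpha\iota,\kappa\iota\rangle=\langle\alpha+\xi,1+\xi\rangle=1$. By dimension, $\kappa\alpha\iota=\kappa\iota$. Also $\kappa\alpha\ne\kappa$, since $\alpha\not\prec\theta$. The two subfactors generate $M$ because $\kappa$ is 2-supertransitive.

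Conversely, $\bar\kappa\kappa'=\xi+\alpha$ gives $\kappa'=\kappa\alpha$ and $\theta=1+\xi\alpha^{-1}$. Irreducibility of $\kappa\iota$ gives $\xi\alpha^{-1}\ne\xi$.

Since $\eta$ is self-conjugate, $\eta^2=\eta\bar\eta=\xi^2$. Under the extra hypotheses, (4) gives $\langle\eta,\eta^2\rangle\le1$, so $\kappa$ is 3-supertransitive and rigid. Finally, $\alpha$ is recovered as the unique automorphism in $\bar\kappa\kappa'$, and the flip inverts it. ∎

### Group quadrilaterals

Suppose that $\theta$ and $\bar\kappa_Q\kappa_Q$ are each sums of at most four automorphisms. These automorphisms form abelian groups, so $P=M^H$ and $Q=M^K$ for subgroups $H,K$ of the finite group $\operatorname{Gal}(M/N)$. Then $N=M^G$, where $G=\langle H,K\rangle$. By uniqueness of outer actions [J], the triple $(G,H,K)$ determines the quadrilateral. It is commuting if and only if $HK=KH$.

## 4. Lower sides that are not 2-supertransitive

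**Proposition 4.1.** *Suppose a noncommuting quadrilateral has lower indices at most 5¼ and $\iota$ is not 2-supertransitive. Then one of the following holds.*

1. *It is the group quadrilateral of $\mathfrak D_8$ or $\mathfrak D_{10}$ with two generating reflections. Each of these exists and is unique.*
2. *Both lower sides have type (e2). If moreover the upper indices are at most 5¼, then they equal $1+\varphi^2$ and the quadrilateral is not cocommuting.*

*Proof.* We use Lemma 3.1 throughout.

*Family (d).* Every irreducible of $\mathcal D$ occurs in $\iota\bar\iota$. This forces $\theta=1$, which is impossible.

*Family (c).* The only irreducible of $\mathcal D$ outside $\iota\bar\iota$ is an automorphism. So $[M:P]=2$ and $[M:N]=10$. The dimensions in $\mathcal C$ are integers, so $[Q:N]\in\{3,4,5\}$. Neither $10/3$ nor $10/4$ is an index, so $[M:Q]=2$. Thus $G$ has order 10 and is generated by two involutions.

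*Family (b).* Here $d(\sigma)=2$. By the previous case, $\iota_Q$ is either $A_5$ or in family (b).

If it is $A_5$, then $\mathcal C$ has three irreducibles, so $\iota$ has graph $D_5^{(1)}$. Again every irreducible of $\mathcal D$ occurs in $\iota\bar\iota$, which is impossible.

So $\bar\iota_Q\iota_Q=1+\tau_Q+\sigma$, and $\tau_Q\ne\tau$ by Lemma 3.1(1). The group of automorphisms contained in $\sigma^2$ then has two distinct involutions. Hence it has order 4 and exhausts $\sigma^2$. Both lower graphs are therefore $D_6^{(1)}$.

Now $\mathcal D$ has four automorphisms and one other irreducible. The latter, and one nontrivial automorphism, occur in $\iota\bar\iota$. So $\theta$ is the sum of a group of order 2. The same holds for $Q$, and $G$ has order 8.

In both dihedral cases, the generating pair of involutions is unique up to automorphisms of $G$, and the two involutions do not commute. This gives (1).

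*Type (e1).* Here $d(\sigma)=2\varphi$. If $\iota_Q$ were 2-supertransitive, it would have index $2+\sqrt5$ and so be $A_\infty$, contradicting $\tau\in\mathcal C$. Hence $\iota_Q$ has type (e1), and $\sigma^2$ contains an automorphism $\tau_Q\ne1,\tau$.

By equation (1), $\tau_Q\prec\bar\nu a\beta a\nu$, so $\langle\nu\tau_Q\bar\nu,a\beta a\rangle\ne0$. But
$$\langle a\beta a,a\beta a\rangle=1+\langle a\beta,\beta a\rangle=\langle\sigma,\sigma\rangle=1,$$
and $d(a\beta a)=\varphi^2>2=d(\nu\tau_Q\bar\nu)$. This is a contradiction.

*Type (e2).* Here $d(\sigma)=\varphi^2$. There are two possibilities for $\iota_Q$. If it is 2-supertransitive, then $\sigma\prec\sigma^2$. If it has type (e2), then $\sigma^2$ contains a sector $a_Q\ne a$ of dimension $\varphi$. In either case, equation (2) shows that $aba$ is reducible.

The sectors $ab$ and $ba$ are irreducible, and $\langle aba,aba\rangle=1+\langle ab,ba\rangle$. Hence $ab=ba$ and
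$$\sigma^2=(ab)^2=1+a+b+ab.$$
This does not contain $\beta$, so $\sigma=ab\beta\ne ab$. Thus $\sigma\not\prec\sigma^2$, and $\iota_Q$ has type (e2).

The irreducibles of $\mathcal C$ lie in $\{1,a,b,ab\}\cdot\{1,\beta\}$. So those of $\mathcal D$ are summands of $\nu\bar\nu$, of $\nu a\bar\nu=\nu b\bar\nu$, or of $\nu ab\bar\nu$. The first two sectors add up to $\iota\bar\iota$. Every nontrivial irreducible summand of $\theta$ therefore lies in $\nu ab\bar\nu$.

The sector $\nu ab$ is irreducible, since $\beta\not\prec(ab)^2$. Consequently, for any $\nu'$ of index 2 with domain $N$, each irreducible $y\prec\nu ab\bar\nu'$ satisfies $\nu ab\prec y\nu'$, and so
$$d(y)\ge\varphi^2. \tag{5}$$
Thus the irreducible summands of $\nu ab\bar\nu$ have dimension $\varphi^2$ or $2\varphi^2$. If $d(\theta)\le5\frac14$, then $\kappa$ is 2-supertransitive of index $1+\varphi^2$. The same holds for $\kappa_Q$.

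Write $\iota_Q=\nu_Qb$. If the quadrilateral were cocommuting, then $\bar\kappa\kappa_Q\prec\iota\bar\iota_Q=\nu ab\bar\nu_Q$ by (F3). Its complement would have dimension $2\varphi^2-(1+\varphi^2)=\varphi$, contradicting (5). ∎

From now on, unless stated otherwise, both lower sides are 2-supertransitive, so that $\bar\iota\iota=\bar\iota_Q\iota_Q$.

## 5. Proof of Theorem A

No bound on the upper indices is used in this section. Sections 5.1 and 5.2 also cover some lower indices above 4.

### 5.1. The graph $A_\infty$

Suppose $\iota$ is $A_\infty$, of any index. It is rigid, so we have a fork. In the Grothendieck group put $v=\kappa-\kappa'$. Then $v\iota=0$, so $vf_2=-v$. The rule $f_{2j}f_2=f_{2j-2}+f_{2j}+f_{2j+2}$ gives $vf_{2j}=(-1)^jv$ by induction.

Thus $\kappa f_{4j}+\kappa'=\kappa'f_{4j}+\kappa$, and so $f_{4j}\prec\theta$ for every $j$. This contradicts finiteness of the index.

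### 5.2. The subfactors $E_6$, $E_6^{(1)}$, 2221 and $\mathfrak F_{20}$

If $\iota$ is of one of these types, so is $\iota_Q$, since it has the same index and is not 3-supertransitive. All irreducibles of $\mathcal D$ other than $\xi$ are automorphisms, and there are respectively 2, 3, 3 and 4 of them. By Lemma 3.1(3), we have a group quadrilateral.

The index $n=[G:H]$ is an integer, which excludes $E_6$ and 2221. In the other two cases $n\in\{4,5\}$ and $|H|\le n-1$. By 2-supertransitivity, $G$ acts 2-transitively on $G/H$. The action is therefore sharply 2-transitive, and $G$ is $\mathfrak A_4$ or $\mathfrak F_{20}$.

The groups $H$ and $K$ are Sylow subgroups of the same order, hence two distinct point stabilizers. All such pairs are conjugate. They generate $G$, intersect trivially, and satisfy $HK\ne KH$. We obtain exactly the $E_6^{(1)}$ entry of Theorem A and no. 5.

### 5.3. The graphs $A_k$, $D_{2n}$ and $E_8$

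Here $\iota$ is rigid and $d(\iota)=2\cos(\pi/h)>\sqrt2$. Given a fork, let $\Gamma$ be the connected graph generated from $\kappa$ by right multiplication by $\iota$ and $\bar\iota$. It is finite, and $d$ is a Perron–Frobenius eigenvector with eigenvalue $d(\iota)$.

So $\Gamma$ is a Dynkin diagram with Coxeter number $h$. It has two endpoints $\kappa,\kappa'$ with a common neighbour, and hence $\Gamma=D_m$ with $h=2m-2$. Let $\lambda$ be the third endpoint. The Perron–Frobenius weights give
$$d(\kappa)=\frac{d(\lambda)}{2\sin(\pi/h)}. \tag{6}$$
By the Jones–Wenzl recursion, $\lambda f_j$ is the sum of the vertices at distance $j$ from $\lambda$ for $0\le j\le m-2$, and $\lambda f_{h-2-j}=\lambda f_j$. Here the $f_j$ are the possibly reducible Jones–Wenzl sectors of $N\subset P$.

For $A_k$ this gives $\bar\lambda\lambda=1+f_{h-2}$, so $d(\lambda)^2=2$. Together with (6) and (F4), we obtain the first line of Theorem A.

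For $D_{2n}$ we have $m=2n$, and for $E_8$ we have $m=16$. In both cases $m$ is even, so $\lambda$ has domain $P$. The depth of $\iota$ is at most $m-2$. Hence every nontrivial irreducible $x\in\mathcal D$ occurs in some $f_j$ with $0<j\le m-2$, and so $\langle\lambda x,\lambda\rangle=0$.

Thus $\bar\lambda\lambda=1$, and the isomorphism $\lambda$ identifies $\Gamma$ with the $P$-side principal graph of $\iota$. This excludes $E_8$. For $D_{2n}$ it identifies $\{\kappa,\kappa'\}$ with the pair $\{b_+,b_-\}$ of short legs of that graph. This proves uniqueness, and (6) gives the index.

Conversely, $(b_+,b_-)$ is a fork. Its two subfactors generate a quadrilateral, whose upper index is $d(b_+)^2$ by what we have just proved. So they generate all of $M$.

### 5.4. The graphs $E_7^{(1)}$ and $E_8^{(1)}$

Here $\mathcal C=\operatorname{Rep}G$, where $G\subset SO(3)$ is the octahedral or icosahedral group, and $P$ corresponds to the $G$-algebra $M_2=M_2(\mathbb C)$ [GHJ, P]. By Lemma 3.1, $M$ corresponds to a finite-dimensional C\*-algebra $A$ with an ergodic $G$-action. By rigidity, the quadrilateral amounts to two distinct equivariant unital embeddings $M_2\to A$ whose images generate $A$.

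The group $G$ permutes the simple summands of $A$ transitively. Hence
$$A=\operatorname{Ind}_H^G\operatorname{End}V=\{f:G\to\operatorname{End}V\mid f(gh)=h^{-1}\cdot f(g)\text{ for }h\in H\}$$
for an irreducible projective representation $V$ of a subgroup $H$. The equivariant embeddings are the maps $x\mapsto\big(g\mapsto j(g^{-1}\cdot x)\big)$, where $j:M_2\to\operatorname{End}V$ is an $H$-equivariant unital embedding.

The preimage $\hat H\subset SU(2)$ has trivial Schur multiplier, so we may regard $V$ as a linear representation of $\hat H$. An embedding $j$ gives a decomposition $V\cong\mathbb C^2\otimes W$. By Schur's lemma, the class of $W$ determines $j$.

Our two embeddings therefore give two endpoints of the McKay graph of $\hat H$ with common neighbour $V$. That graph must be $D_m^{(1)}$, whose endpoints are one-dimensional. So $H$ is noncyclic, and we may identify $\operatorname{End}V$ with $M_2$ through the first embedding.

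The second embedding is then a rotation $u\ne1$ in $\operatorname{Aut}M_2=SO(3)$ commuting with $H$. Since $H$ is noncyclic, $u$ is the half-turn about a line $\ell$. Thus $H$ lies in the stabilizer $G_\ell$, which is the centralizer of $u$ in $G$. Both images lie in $\operatorname{Ind}_{G_\ell}^GM_2$, so $H=G_\ell$. The quadrilateral is therefore determined by the orbit of $\ell$, and $[M:P]=[G:G_\ell]$.

Conversely, let $H=G_\ell$ be noncyclic. Then $A=\operatorname{Ind}_H^GM_2\cong M_2\otimes C(G/H)$ is ergodic, and $1$ and $u$ give distinct embeddings. An invariant subalgebra containing the first image has the form $\operatorname{Ind}_{H'}^GM_2$ with $H'\supset H$. It contains the second image only if $H'$ commutes with $u$. So the two images generate $A$.

The lines with noncyclic stabilizer are exactly the rotation axes of $G$. They form orbits of sizes 3, 4, 6 in the octahedral case and 6, 10, 15 in the icosahedral case.

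Together with the $\mathfrak D_8$ quadrilateral of Proposition 4.1, this covers every subfactor of index at most 4 in (F6). Theorem A follows. ∎

## 6. Proof of Theorem B

Assume now that all four indices are at most 5¼. Exactly nine entries of Theorem A satisfy this bound: those with lower graphs $A_5$, $A_7$, $A_9$, $D_6$, $D_8$, $D_6^{(1)}$, $E_6^{(1)}$, and two with $E_7^{(1)}$. It remains to treat quadrilaterals with a lower index above 4. We have already found nos. 4 and 5.

### 6.1. Two dual quadrilaterals: nos. 10 and 11

The $A_9$ and $D_8$ quadrilaterals have $[M:P]>[P:N]$. By (F3) they are not cocommuting, so their duals are noncommuting.

In case (2) of Proposition 4.1, the dual quadrilateral is noncommuting, with lower index $1+\varphi^2$ and upper index $2\varphi^2$. By Theorem A it is the $A_9$ quadrilateral. Conversely, the argument of §5.1 gives $\theta=1+f_4+f_8$ for the $A_9$ quadrilateral. Its upper sides are thus not 2-supertransitive, and its dual does fall under case (2). This gives no. 11.

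The even vertices $1,f_2,f_4,b_+,b_-$ of $D_8$ have approximate dimensions $1$, $2.802$, $4.049$, $2.247$, $2.247$, and $\bar b_+=b_-$ [I1]. By (3) and a dimension count, $\bar b_\pm b_\pm=1+f_4$. By (F6), $b_\pm$ is the $\mathfrak{su}(3)_4$ subfactor.

Now suppose $\iota$ is $\mathfrak{su}(3)_4$. Then so is $\iota_Q$, and $\mathcal D$ is the even part of $D_8$ with $\xi=f_4$. The sector $\theta$ is self-conjugate and does not contain $f_4$. Since $1+2d(b_+)>5\frac14$, we get $\theta=1+f_2$. The same holds for $Q$.

If the quadrilateral were cocommuting, the complement of $\bar\kappa\kappa_Q$ in $\iota\bar\iota_Q$ would have dimension $d(f_4)-d(f_2)\approx1.247$, which is impossible. So the dual is noncommuting, and Theorem A identifies it as the $D_8$ quadrilateral. This gives no. 10.

### 6.2. Q-systems for 2D2

We read the following data from the principal graphs in [MP]. Let $\omega:A\to B$ be the 2D2 subfactor, oriented so that its $A$-side category $\mathcal A$ has four irreducibles $1,\alpha,\rho,\alpha\rho$. Then
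$$\bar\omega\omega=1+\rho,\quad\alpha^2=1,\quad\alpha\rho=\rho\alpha,\quad\rho^2=1+2\rho+2\alpha\rho,\quad d(\rho)=\varphi^3.$$
The $B$-side category $\mathcal B$ has irreducibles $1,a,b,c,\bar c,\zeta$, of dimensions $1,\varphi,\varphi,\varphi^2,\varphi^2,\varphi^3$. The sectors $a$ and $b$ are self-conjugate. The odd vertices are $\omega,a\omega,b\omega,\omega\alpha$, and
$$\omega\bar\omega=1+\zeta,\quad a\omega\bar\omega=\zeta+a+c,\quad b\omega\bar\omega=\zeta+b+\bar c,\quad\omega\alpha\bar\omega=c+\bar c. \tag{7}$$

We have $a^2=1+a$. Indeed, the only alternative is $a^2=1+b$, which would give $ab=a+1$ and hence $a=b$. Likewise $b^2=1+b$. Also $\langle a\omega\alpha,a\omega\rangle=\langle c+\bar c,1+a\rangle=0$, so by dimension
$$a\omega\alpha=b\omega. \tag{8}$$

**Lemma 6.1.** *The sector $\bar\omega$ is rigid. If $\lambda:A\to B'$ satisfies $\bar\lambda\lambda=1+\rho$, then $\lambda=\pi\omega$ or $\lambda=\pi\omega\alpha$ for an isomorphism $\pi$.*

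*Proof.* Apply Lemma 3.2, with $\lambda_1=\bar\omega$ for the first claim and $(\lambda_1,\lambda_2)=(\omega,\lambda)$ for the second. We may suppose that $X$ is not an isomorphism. Then
$$2\varphi^2\le d(X)^2\le\varphi^4=2\varphi^2+\varphi .$$
The first inequality is strict because $d(X)\in\mathbb Q(\sqrt5)$. So $X\bar X=\lambda_1\bar\lambda_1+W$, where $W\ne1$ is an irreducible summand of $(\lambda_1\bar\lambda_1)^2$ of dimension at most $\varphi$.

The sector $(1+\rho)^2=2+4\rho+2\alpha\rho$ has no such summand. This proves the first claim.

For the second claim, $W$ is $a$ or $b$, say $a$, and $d(X)=\varphi^2$. Apply (F1) to $\bar X$ and the set $\{1,a\}$. By rigidity of $A_4$, we get $\bar X=Ya$ with $d(Y)=\varphi$.

Since $Y\prec\bar Xa$, the sector $\bar YY$ lies in $\mathcal B$, so it is $1+a$ or $1+b$. By rigidity again, $Y=\pi a$ or $Y=\pi b$. Thus $\pi^{-1}\bar X\in\mathcal B$. Since $\lambda\prec\bar X\omega$, the sector $\pi^{-1}\lambda$ is an odd vertex of dimension $d(\omega)$. It is therefore $\omega$ or $\omega\alpha$. ∎

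### 6.3. The case $\iota=\omega$: no. 12

By (8), the irreducible sector $a\omega$ has the two factorizations $a\cdot\omega$ and $b\cdot\omega\alpha$. The corresponding intermediate subfactors are distinct, since $a^2\ne b^2$. All four sides are 2-supertransitive, so we have a quadrilateral. It is noncommuting by (F3).

Conversely, suppose $\iota=\omega$. The sector $\theta$ does not contain $\zeta$, and $1+c+\bar c$ is too large. By (F1), $a$ and $b$ each occur at most once. The sector $1+a+b$ has dimension $2+\sqrt5$, which is not a finite depth index. So by rigidity we may assume $\kappa=a$ or $\kappa=b$. By Lemma 6.1 we may assume $\iota_Q=\omega$ or $\iota_Q=\omega\alpha$.

Suppose $\kappa=a$. The sector $\kappa_Q$ is a summand of $a\omega\bar\iota_Q$ of dimension $\varphi$. If $\iota_Q=\omega$, then (7) gives $\kappa_Q=a$, and so $Q=P$. Hence $\iota_Q=\omega\alpha$, and (7) and (8) give $\kappa_Q=b$. This is the quadrilateral constructed above.

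If $\kappa=b$, the same argument gives the factorizations $b\cdot\omega=a\cdot\omega\alpha$. Composing on the right with $\alpha$ shows that this is the flip of the first quadrilateral. This gives no. 12.

### 6.4. A dichotomy for the remaining cases

In all remaining cases $\iota$ is rigid, so we have a fork, and $t\ge(3+\sqrt{13})/2>3.3$.

If $\iota$ is 4-supertransitive, then $\xi^2=1+\xi+f_4$, and (3) forces $f_4\prec\theta$. Then $[M:P]\ge t^2-t>6$. This excludes extended Haagerup, Asaeda–Haagerup and 4442.

We are left with Haagerup, 3311, $\mathfrak A_5$, $\mathfrak S_5$, the two $3^G$ subfactors, and $\iota=\bar\omega$. By (3),
$$\bar\kappa\kappa'=\xi+Z,\qquad Z\prec\theta\xi\in\mathcal D,\qquad d(Z)=[M:P]-t<2 .$$
For Haagerup and 3311, the dimensions of irreducibles in $\mathcal D$ belong to $\{1,t-1,t,t+1\}$. At index 5 they are integers. At index $3+\sqrt5$ we have $d(Z)<\sqrt2$. So in every case, **either $Z=0$ or $Z$ is an automorphism**.

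### 6.5. The case $Z=0$: nos. 2 and 6–8

Here $t=[M:P]$ is a finite depth index. This excludes $t=(3+\sqrt{13})/2$ and $t=2+\sqrt5$. So $\iota$ is 3311, $\mathfrak A_5$ or $\mathfrak S_5$.

By (3) and (4), $\theta$ contains an irreducible $\eta$ with $d(\eta)\ge t-1$. Hence $\theta=1+\eta$, and likewise $\bar\kappa'\kappa'=1+\eta'$. Since $\bar\kappa\kappa'$ is irreducible, the quadrilateral is cocommuting. Now (F5) gives nos. 6–8 and the existence of no. 2. It remains to prove that no. 2 is unique.

One category of the 3311 subfactor is the even part of $SU(2)_{10}$, with Q-system $1+f_6$ [IJMS]. The upper graph is $E_6$, so $\langle\eta,\eta^2\rangle=2$. The fusion rules of $SU(2)_{10}$ are multiplicity-free, so that category is on the $N$-side. This determines $\iota$.

The category $\mathcal D$ has exactly two irreducibles $\eta_\pm$ of dimension $t-1$. By Lemma 3.2, $\kappa$ is rigid. If $\eta=\eta'$, then $\kappa'=\gamma\kappa$ for an automorphism $\gamma$ of $M$. This would give a nontrivial element of $\operatorname{Gal}(M/N)$, contrary to (F5).

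So after a flip we may assume $\eta=\eta_+$, which determines $\kappa$. By (3) and (4), $\kappa\xi$ is the sum of $\kappa'$ and one irreducible of dimension $(t-1)d(\kappa)\ne d(\kappa)$. This determines $\kappa'$.

### 6.6. The case where $Z$ is an automorphism

Write $Z=\alpha$. By Lemma 3.3 and (3), we have $\kappa'=\kappa\alpha$ and $\theta=1+\eta$, where $\eta=\xi\alpha^{-1}$ is a summand of $\xi^2$ different from $\xi$. We must decide when $1+\eta$ carries a Q-system, and count the resulting quadrilaterals.

**The subfactor $\mathfrak S_5$.** The summands of $\xi^2$ other than $1$ and $\xi$ have dimensions 5, 6 on one side and 3, 8 on the other [IMPPS]. None has dimension $t=4$, so there is no quadrilateral.

**Haagerup and $\mathfrak A_5$: nos. 1 and 9.** One category has no nontrivial automorphism. In the other, the automorphisms form a group $\{1,\alpha,\alpha^2\}$ with $\alpha\xi=\xi\alpha^{-1}\ne\xi$ [JMS, IMPPS]. The sector $\kappa=\bar\iota\alpha$ satisfies
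$$\bar\kappa\kappa=\alpha^{-1}(1+\xi)\alpha=1+\xi\alpha^{-1}.$$
So $\mathfrak Q(\alpha)$ exists, and $\mathfrak Q(\alpha^2)$ is its flip. Each of the two subfactors gives exactly one quadrilateral.

**The subfactor 3311: no. 3.** On either side the irreducibles are $1,\alpha,\eta_+,\eta_-,\xi,\alpha\xi$, where $d(\alpha)=1$, $d(\eta_\pm)=1+\sqrt3$ and $d(\xi)=2+\sqrt3$. The only candidate is $\theta=1+\alpha\xi$.

First suppose that $\mathcal D$ is the even part of $SU(2)_{10}$. Then $\xi=f_6$ and $\theta=1+f_4$. Regard this Q-system as lying in $SU(2)_{10}$. The graph generated from $\kappa$ by right multiplication by $f_1$ is a Dynkin diagram with Coxeter number 12.

We have $\langle\theta,f_1^2\rangle=1$ and $\langle\theta,f_1^4\rangle=3$. So $\kappa$ is an endpoint adjacent to a trivalent vertex, in $E_6$ or $D_7$. By the Perron–Frobenius weights, the smallest vertex would have squared dimension $(3+\sqrt3)/2$ or $3-\sqrt3$ respectively. Neither number is an index, so this orientation does not occur.

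Now take the other orientation. Realize $SU(2)_{10}$ on $N$, with $\bar\iota\iota=1+f_6$. Right multiplication by $f_1$ generates the graph $E_6$ from $\iota$, with $\iota$ at the end of a long leg [GI, Example 7.10]. Let $s\prec\iota f_3$ be the end of the short leg.

The sector $s$ is the only vertex of dimension $\sqrt2\,d(\iota)$, so $sf_{10}=s$. Applying (F1) to the set $\{1,f_{10}\}$ gives $s=X\nu$, with $d(\nu)=\sqrt2$ and $d(X)=d(\iota)$. Since $X\bar X\prec s\bar s\prec\iota f_3^2\bar\iota$, the sector $X\bar X$ lies in $\mathcal D$. By dimension it is one of
$$1+\alpha+\eta_\pm,\qquad1+\xi,\qquad1+\alpha\xi .$$

In the first case, (F1) would factor $\bar X$ into inclusions of indices 2 and $(3+\sqrt3)/2$, which is impossible. In the second, rigidity of $\bar\iota$ gives $X=\iota\pi$ for an isomorphism $\pi$. Then $\pi\nu\prec\bar\iota s$ would be a sector of $SU(2)_{10}$ of dimension $\sqrt2$, and there is none.

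Hence $X\bar X=1+\alpha\xi$. Lemma 3.3, with $\kappa=\bar X$, gives exactly one quadrilateral.

**The subfactors $3^G$: nos. 14–16.** Let $G=\mathbb Z/4$ or $\mathbb Z/2\times\mathbb Z/2$. We use the following results of Izumi [I2]; see also [GI2, G2, MP].

- One category of $3^G$ is a generalized Haagerup category $\mathcal H_G$. Its irreducibles are $g$ and $g\rho$ for $g\in G$, where the automorphisms $g$ form an action of $G$. The fusion rules are $\rho g=g^{-1}\rho$ and $\rho^2=1+\sum_gg\rho$. The subfactor corresponds to $1+\rho$.
- Every $1+g\rho$ carries a Q-system.
- For $G=\mathbb Z/2\times\mathbb Z/2$ the subfactor is self-dual. Its standard invariant has an automorphism fixing $\rho$ and cyclically permuting the nontrivial elements of $G$.
- The category $\mathcal A$ of 2D2 is a $\mathbb Z/2$-de-equivariantization of $\mathcal H_{\mathbb Z/4}$. The corresponding tensor functor sends a generator $g$ to $\alpha$, and $\rho$ to $\rho$.

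Suppose $\mathcal D=\mathcal H_G$. Then $\mathfrak Q(g)$ exists for every $g\ne1$. For $\mathbb Z/2\times\mathbb Z/2$, the order three symmetry identifies the three quadrilaterals. This gives no. 14. For $\mathbb Z/4=\langle g\rangle$, the quadrilaterals $\mathfrak Q(g)$ and $\mathfrak Q(g^3)$ are flips of each other. They are inequivalent to $\mathfrak Q(g^2)$ by Lemma 3.3. This gives nos. 15 and 16.

The other orientation does not occur.

**Lemma 6.2.** *If $\iota$ is a $3^G$ subfactor and $Z$ is an automorphism, then $\mathcal D=\mathcal H_G$.*

*Proof.* Suppose not. Then $G=\mathbb Z/4$ and $\mathcal C=\mathcal H_{\mathbb Z/4}$, with generating automorphism $g$.

The sector $\kappa$ is 3-supertransitive of index $3+\sqrt5$. Since $\eta^2=\xi^2$, it is not 4-supertransitive, and its $P$-side category is $\mathcal D$. By (F6), it is also $3^{\mathbb Z/4}$, with $M$-side category $\mathcal H_{\mathbb Z/4}$. Let $h$ be a generating automorphism of that category.

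The odd vertices of $\iota$ of dimension $d(\iota)$ are the sectors $\iota g^k$. So $\alpha\iota=\iota g^k$ for some $k$, and $k\not\equiv0 \pmod 4$ since $\alpha\not\prec\iota\bar\iota$. Then $\bar\iota\iota=g^{-k}\bar\iota\iota g^k$, so $\rho=g^{-2k}\rho$ and $k=2$. In particular $\alpha^2=1$ and $\eta=\alpha\xi$. In the same way, $\kappa\alpha=h^2\kappa$. Therefore
$$\mu g^2=h^2\mu=\kappa\alpha\iota=\mu,\qquad\bar\mu\mu=\bar\iota(1+\alpha\xi)\iota=1+\rho+g^2(\rho+\rho^2).$$
The last sector does not contain $g$, so $\mu g\ne\mu$. Symmetrically, $h\mu\ne\mu$.

The squared dimensions of the odd vertices of $N\subset M$ add up to the global dimension $4(1+t^2)$ of $\mathcal C$. If $h\mu\ne\mu g$, then $\mu,\mu g,h\mu,h\mu g$ are four distinct odd vertices. They alone would contribute $4(1+t)^2$, which is too much. Hence $h\mu=\mu g$.

So $h$ has a representative $\gamma\in\operatorname{Aut}M$ with $\gamma|_N=g$, where $g^4=\mathrm{id}$. Since $\mu g^2=\mu$, some unitary $u\in M$ implements $g^2$ on $N$. As $N'\cap M=\mathbb C$, we may normalize it so that $u^2=1$. The unitary $\gamma(u)$ also implements $g^2$, so $\gamma(u)=\pm u$ and $\gamma^2(u)=u$.

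The outer automorphism $\vartheta=\operatorname{Ad}u\circ\gamma^2$ therefore fixes $u$ and every element of $N$. Its square is inner and fixes $N$, so $\vartheta^2=\mathrm{id}$. Using $t^2=4t+1$, we get
$$[M^\vartheta:N]=(1+t)^2/2=1+3t .$$
On the other hand, $u\in M^\vartheta$, so the $N$–$N$ bimodule $M^\vartheta$ contains both $1$ and $g^2$. Its dimension is thus $m+kt$ for integers $m\ge2$ and $k\ge0$. This contradicts the irrationality of $t=2+\sqrt5$. ∎

**The case $\iota=\bar\omega$: no. 13.** Here $\mathcal D=\mathcal A$, and the only candidate is $\theta=1+\alpha\rho$. It carries a Q-system, namely the image of $1+g\rho$ under de-equivariantization. So Lemma 3.3 gives a quadrilateral.

Let $\kappa$ be any sector with $\bar\kappa\kappa=1+\alpha\rho$. Since $(\alpha\rho)^2=1+2\rho+2\alpha\rho$, it is 2- but not 3-supertransitive. By (F6) it is 2D2, with the four-object category on the $P$-side.

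Apply Lemma 6.1 with $\kappa$ in the role of $\omega$. Every other choice is $\pi\kappa$ or $\pi\kappa\alpha$. The unordered fork $\{\kappa,\kappa\alpha\}$ is therefore unique up to isomorphism. This gives no. 13.

### 6.7. Conclusion

Every entry of (F6) has now been considered as a lower side, in both orientations. We found exactly nos. 1–16 with lower index above 4. They are distinguished by their sides, except for nos. 15 and 16, which are distinguished by the order of $\alpha$. With the nine from Theorem A, the total is 25. ∎
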